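\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cV{{\mathcal V}}
\def\cT{{\mathcal T}}
\def\cP{{\mathcal P}}
\def\cB{{\mathcal B}}
\def\cW{{\mathcal W}}
\def\eps{\epsilon}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal Wasserstein rate in the invariance principle]{The optimal Wasserstein rate in the invariance principle for sequential dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Wasserstein convergence rate in the invariance principle for sequential dynamical systems with exponential loss of memory. If $\Sigma_n^2$ is the variance of the $n$th Birkhoff sum, the $\cW_p$-distance to Brownian motion is at most $C(p+\log\Sigma_n)/\Sigma_n$ for every $p\ge1$, however slowly the variance grows. A matching lower bound holds for $p\le\Sigma_n^2$ whenever the variance grows linearly. The upper bound comes from an exponential inequality of Koml\'os--Major--Tusn\'ady type. We also prove the almost sure invariance principle with error $O(\log\Sigma_n)$, which improves the known error even for a single expanding map.
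\end{abstract}

\maketitle

\section{Introduction}

A sequential dynamical system is given by compositions $T_n\circ\cdots\circ T_1$ of maps that change with time. Its Birkhoff sums $S_n$ have non-stationary increments, and their variance $\Sigma_n^2$ may diverge arbitrarily slowly. For piecewise expanding maps, Conze and Raugi \cite{CR07} proved the central limit theorem. Haydn, Nicol, T\"or\"ok and Vaienti \cite{HNTV17} proved the almost sure invariance principle (ASIP) under a growth condition on the variance. Dolgopyat and Hafouta \cite{DH24} removed that condition and obtained the error $o(\Sigma_n^{1/2+\eps})$.

We study the speed at which the normalized path $W_n$ of the Birkhoff sums approaches a standard Brownian motion $B$. For $p\ge1$ and random functions $X,Y$ on $[0,1]$, the Wasserstein distance is
\[
\cW_p(X,Y)=\inf\Big\|\sup_{t\in[0,1]}|X(t)-Y(t)|\Big\|_p,
\]
where the infimum runs over all couplings of the two laws.

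For a single nonuniformly hyperbolic map, rates were given by Antoniou and Melbourne \cite{AM19} in the L\'evy--Prokhorov distance and by Liu and Wang \cite{LW24a} in the Wasserstein distance. Hafouta \cite{H23} treated $\alpha$-mixing triangular arrays. The work closest to ours is that of Liu and Wang \cite{LW24}, who proved for sequential systems that
\begin{equation}\label{old}
\cW_p(W_n,B)=O(\Sigma_n^{-1/2+\eps})\quad\text{for every }\eps>0.
\end{equation}
The exponent $1/2$ is the usual limit of the Skorokhod embedding, on which their proof rests. Fleming-V\'azquez and Wang \cite{FW26} recently covered slowly mixing sequential systems, and their rate tends to \eqref{old} as the mixing becomes faster.

More is known for stationary sequences. The benchmark is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}: sums of i.i.d.\ variables with an exponential moment stay within $O(\log n)$ of a Brownian motion. Merlev\`ede and Rio \cite{MR15} reached this error for bounded functionals of geometrically ergodic Markov chains. For H\"older observables of a single map with exponential tails, Korepanov \cite{K18} proved the ASIP with error $o(n^\eps)$, and Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM20,CDKM23} improved it to $O((\log n)^2)$. Li and Wu \cite{LiWu26} obtained the error $o(n^\eps)$ for vector-valued observables, together with corresponding Wasserstein rates. These results for dependent sequences use regeneration or a representation by independent innovations.

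In this paper, we replace \eqref{old} by
\[
\cW_p(W_n,B)\le C\,\frac{p+\log\Sigma_n}{\Sigma_n},\qquad p\ge1,
\]
and we show that the dependence on both $n$ and $p$ is optimal. In the examples of \cite{LW24}, the bound $n^{-1/4+\eps}$ becomes the exact order $n^{-1/2}\log n$. We also prove an exponential inequality of the form that Sakhanenko \cite{S84} established for independent summands, and the ASIP with error $O(\log\Sigma_n)$.

The coupling follows the dyadic scheme of \cite{KMT}, with smoothing and successive conditional quantile transforms as in Einmahl \cite{E89} and Zaitsev \cite{Z98}. As in Gou\"ezel's spectral method \cite{G10}, the dynamics enters through joint Fourier transforms of block sums near the origin, and independent noise deals with the other frequencies. The difficulty is that we need the conditional law of one block sum given a large number of others, on which it depends. Our main tool is a saddle point estimate whose constants do not depend on the number of variables (Lemma~\ref{saddle}). It produces one coupling for each prescribed probability of failure. We then pass to a single coupling by combining Gaussian isoperimetry with Kantorovich duality.

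Section 2 contains the assumptions and the results. In Section 3 we estimate exponential moments of block sums. The theorems are proved in Section 4 and applied to examples in Section 5. Three classical results that we use are stated in the appendix.

The letters $c,C$ denote positive constants that may change from line to line. Unless a further dependence is indicated, they depend only on $\|\rho_0\|_\cV$ and the constants in the assumptions of Section 2. We write $m(f)=\int f\rmd m$, and $|z|=\sup_j|z_j|$ for a vector or sequence $z$. The standard normal distribution function is $\Phi$. Probability spaces are enlarged whenever necessary.

\section{Setting and main results}

\subsection{Sequential dynamical systems}
Let $(M,\cB,m)$ be a standard probability space, for instance a torus with Lebesgue measure. Let $T_k:M\to M$, $k\ge1$, be non-singular maps. Their transfer operators are defined by $m(P_kf\cdot g)=m(f\cdot g\circ T_k)$ for $f\in L^1(m)$ and $g\in L^\infty(m)$. Put
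\[
\cT^k=T_k\circ\cdots\circ T_1,\qquad \cP^k=P_k\cdots P_1,\qquad \cB_k=(\cT^k)^{-1}\cB,
\]
where $\cT^0$ and $\cP^0$ are the identity.

Let $\cV$ be a Banach space continuously embedded in $L^1(m)$, complexified if necessary. Fix a probability density $\rho_0\in\cV$. The symbols $\P$ and $\E$ refer to $\rho_0\rmd m$, and $\rho_k=\cP^k\rho_0$ is the density of $\cT^k$. The setting of \cite{LW24} has $\rho_0=1$. Given real observables $v_k$, $k\ge0$, we set
\[
\bar v_k=v_k-\E(v_k\circ\cT^k),\qquad X_k=\bar v_k\circ\cT^k,\qquad S_n=\sum_{k<n}X_k,\qquad \Sigma_n^2=\E S_n^2 .
\]

\subsection{Assumptions}
We always assume the following two properties.

\smallskip
{\bf Property (DEC).} There is $\gamma\in(0,1)$ such that $\|P_{k+n}\cdots P_{k+1}f\|_\cV\le C\gamma^n\|f\|_\cV$ for all $k\ge0$, $n\ge1$ and $f\in\cV$ with $m(f)=0$.

\smallskip
{\bf Property (BND).} We have $\sup_k\|v_k\|_\infty<\infty$, and the operators $f\mapsto P_kf$ and $f\mapsto v_kf$ are bounded on $\cV$ uniformly in $k$.

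\smallskip
We also need one of the next two properties. The first is the one used in \cite{LW24}, and it puts no restriction on the variance.

\smallskip
{\bf Property (MIN).} The space $\cV$ is continuously embedded in $L^\infty(m)$, and $\rho_k\ge c$ almost everywhere for all $k$.

\smallskip
{\bf Property (LIN).} We have $\Sigma_b^2-\Sigma_a^2\ge c(b-a)-C$ for all $0\le a\le b$.

\begin{rem}
Property (BND) holds in the setting of \cite{CR07,HNTV17,LW24}, where $\cV$ is an algebra of bounded variation, H\"older or quasi-H\"older functions, $\sup_k\|v_k\|_\cV<\infty$, and the $P_k$ satisfy a uniform Lasota--Yorke inequality. Bounds of this kind are not listed in the main theorem of \cite{LW24}, but they are used in its martingale decomposition. They cannot be omitted altogether. For example, let $T$ act on two disjoint circles by doubling, and let $v$ equal $\pm1$ on the two halves of one circle and $0$ on the other circle. Then (DEC) and (MIN) hold on the span of $1$ and $v$, while $\Sigma_n^2=n/2$ and $\P(S_n=0)\ge1/2$. Property (SUP) of \cite{LW24}, namely $\sup_k\|\rho_k\|_\infty<\infty$, follows from (DEC), (BND) and (MIN); see the proof of Proposition~\ref{rpf}.
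\end{rem}

\subsection{Main results}
We use the process of \cite{LW24}. For $t\in[0,1]$ let $N=N_n(t)=\min\{1\le k\le n:t\Sigma_n^2\le\Sigma_k^2\}$ and
\begin{equation}\label{wn}
W_n(t)=\frac1{\Sigma_n}\Big[S_N+\frac{t\Sigma_n^2-\Sigma_{N-1}^2}{\Sigma_N^2-\Sigma_{N-1}^2}X_N\Big],
\end{equation}
with $0/0=0$. The fraction lies in $[0,1]$. If $\Sigma_k^2$ is not increasing, $W_n$ may jump at finitely many deterministic times, which does not affect the definition of $\cW_p$.

\begin{thm}\label{main}
Assume (DEC), (BND), and either (MIN) or (LIN). There is $C>0$ such that, whenever $\Sigma_n\ge2$,
\begin{equation}\label{upper}
\cW_p(W_n,B)\le C\,\frac{p+\log\Sigma_n}{\Sigma_n}\qquad\text{for all }p\ge1.
\end{equation}
For every $A>0$ there is $c_A>0$ such that, if also $\sum_{k<n}\|\bar v_k\|_\infty\le A\Sigma_n^2$, then
\begin{equation}\label{lower}
\cW_p(W_n,B)\ge c_A\,\frac{p+\log\Sigma_n}{\Sigma_n}\qquad\text{for all }1\le p\le\Sigma_n^2.
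\end{equation}
\end{thm}

The upper bound will be deduced from part (a) of the following strong approximation.

\begin{thm}\label{kmt}
Assume (DEC), (BND), and either (MIN) or (LIN).

{\rm(a)} There is $c>0$ such that for each $n$ one can construct a standard Brownian motion $B$ with
\[
\E\exp\Big(c\max_{k\le n}|S_k-B(\Sigma_k^2)|\Big)\le 2+\Sigma_n .
\]

{\rm(b)} If $\Sigma_n\to\infty$, one can construct a standard Brownian motion $B$ with
\[
S_n=B(\Sigma_n^2)+O(\log\Sigma_n)\quad\text{almost surely.}
\]
\end{thm}

\begin{rem}
The extra condition for \eqref{lower} holds for every system with $\Sigma_n^2\ge cn$. It is also compatible with arbitrarily slow growth: take the doubling map, and let $v_k=1_{[0,1/2)}$ along a sparse set of times and $v_k=0$ otherwise.
\end{rem}

\begin{rem}
The tail bound \eqref{tail} below also gives the rate $O(\Sigma_n^{-1}\log\Sigma_n)$ in the L\'evy--Prokhorov distance.
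\end{rem}

\section{Moment estimates}

From now on the assumptions of Theorem~\ref{kmt} are in force. Complex perturbations of sequential transfer operators, and partitions into intervals of bounded variance, are established tools; see \cite{H20,H23,DH24}. We need a perturbation parameter that varies with time, and we include the proofs.

\begin{prop}\label{rpf}
There are $r_0>0$ and $\vartheta\in(0,1)$ such that, for complex sequences $z=(z_j)_{j\ge0}$ with $|z|<r_0$,
\begin{equation}\label{factor}
\cP^k\big(\rho_0e^{\sum_{j<k}z_jX_j}\big)=e^{\sum_{j<k}\lambda_j(z)}f_k(z),\qquad m(f_k(z))=1,\qquad\|f_k(z)\|_\cV\le C.
\end{equation}
Here $f_k$ is a holomorphic $\cV$-valued function of $z_0,\dots,z_{k-1}$, and $\lambda_k$ is a holomorphic function of $z_0,\dots,z_k$ that vanishes when $z_k=0$. Moreover, for $|z|,|z'|<r_0$,
\begin{equation}\label{local}
|\lambda_k(z)-\lambda_k(z')|\le C\sum_{j\le k}\vartheta^{k-j}|z_j-z'_j| .
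\end{equation}
\end{prop}

\begin{proof}
Since $\rho_k-\rho_0=\sum_{j=1}^kP_k\cdots P_{j+1}(P_j\rho_0-\rho_0)$, the number $A=\sup_k\|\rho_k\|_\cV$ is finite. Let $\mathcal K=\{f\in\cV:m(f)=1,\ \|f\|_\cV\le A+1\}$. By (BND), multiplication by $e^{\zeta\bar v_k}-1$ is holomorphic in $\zeta$ and has norm at most $C|\zeta|$ for $|\zeta|\le1$. So for small $r_0$, $|\zeta|<r_0$ and $f\in\mathcal K$, we have $|m(e^{\zeta\bar v_k}f)-1|\le1/2$. The function
\[
G_k(\zeta,f)=\frac{e^{\zeta\bar v_k}f}{m(e^{\zeta\bar v_k}f)}-f
=\frac{(e^{\zeta\bar v_k}-1)f-m\big((e^{\zeta\bar v_k}-1)f\big)f}{m(e^{\zeta\bar v_k}f)}
\]
has mean zero and vanishes at $\zeta=0$. With $C$ independent of $r_0$, it satisfies
\[
\|G_k(\zeta,f)-G_k(\zeta',f')\|_\cV\le C|\zeta-\zeta'|+Cr_0\|f-f'\|_\cV .
\]
Define $f_0=\rho_0$, $f_{k+1}=P_{k+1}(f_k+G_k(z_k,f_k))$ and $\lambda_k=\log m(e^{z_k\bar v_k}f_k)$, using the principal logarithm. Then
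\[
f_k=\rho_k+\sum_{j<k}P_k\cdots P_{j+1}G_j(z_j,f_j).
\]
For small $r_0$, (DEC) and induction give $\|f_k-\rho_k\|_\cV\le Cr_0\le1$. Thus the recursion stays in $\mathcal K$, and \eqref{factor} follows by induction.

Let $d_k=\|f_k(z)-f_k(z')\|_\cV$ and $e_k=\sum_{j<k}\gamma^{k-j}(|z_j-z_j'|+r_0d_j)$. The last two displays give $d_k\le Ce_k$, and hence $e_{k+1}\le\gamma(1+Cr_0)e_k+\gamma|z_k-z_k'|$. Choose $r_0$ so that $\vartheta=\gamma(1+Cr_0)<1$. Then $d_k\le C\sum_{j<k}\vartheta^{k-j}|z_j-z_j'|$, which implies \eqref{local}.
\end{proof}

For $a\le b$ put
\[
V_{a,b}=\Sigma_b^2-\Sigma_a^2,\qquad
\Lambda_{a,b}(\zeta)=\sum_{a\le k<b}\lambda_k(\zeta,\zeta,\dots)=\log\E e^{\zeta S_b}-\log\E e^{\zeta S_a}.
\]
Both are additive over adjacent intervals. Also $\Lambda_{a,b}(0)=\Lambda_{a,b}'(0)=0$ and $\Lambda_{a,b}''(0)=V_{a,b}$.

A \emph{grid} is a set of integers $0\le k_0<\dots<k_d$. Its block sums are $\xi_j=S_{k_j}-S_{k_{j-1}}$. For $z\in\mathbb C^d$, let $\hat z$ be the sequence equal to $z_j$ on $[k_{j-1},k_j)$ and to $0$ outside $[k_0,k_d)$. For $|z|<r_0$, the function $\Psi(z)=\sum_{k<k_d}\lambda_k(\hat z)$ is a holomorphic logarithm of $\E\exp(\sum_jz_j\xi_j)$.

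\begin{prop}\label{grad}
For every grid, every $j$ and $|z|\le r_0/2$,
\[
|\partial_j\Psi(z)-\Lambda'_{k_{j-1},k_j}(z_j)|\le C.
\]
\end{prop}

\begin{proof}
Let $z^0$ be $z$ with its $j$th coordinate replaced by $0$. Write $\Psi(z)-\Psi(z^0)-\Lambda_{k_{j-1},k_j}(z_j)$ as a sum over $k$. The terms with $k<k_{j-1}$ vanish. For $k_{j-1}\le k<k_j$, the term is $\lambda_k(\hat z)-\lambda_k(z_j,z_j,\dots)$, which is $O(\vartheta^{k-k_{j-1}})$ by \eqref{local}. For $k\ge k_j$, it is $O(\vartheta^{k-k_j})$. The sum is therefore bounded by $C$ on $|z|<r_0$. Now apply Cauchy's estimate in $z_j$.
\end{proof}

Taking $d=1$ and using Cauchy's estimate again, we get $\E(S_b-S_a)^2=V_{a,b}+O(1)$. In particular,
\begin{equation}\label{clock}
V_{a,b}\ge-C\quad(a\le b),\qquad |V_{k,k+1}|\le C.
\end{equation}
Call $[a,b]$ \emph{short} if $V_{a,k}<1$ for $a\le k<b$. In that case $|V_{a,k}|\le C$ for $a\le k\le b$. By cutting each time the variance has gained at least $1$, we split any interval $[a,b]$ into at most $|V_{a,b}|+C$ short intervals.

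\begin{prop}\label{short}
If $[a,b]$ is short, then $\E\exp(c\max_{a\le k\le b}|S_k-S_a|)\le C$.
\end{prop}

\begin{proof}
Under (LIN), short intervals have bounded length and there is nothing to prove. Under (MIN) we use the John--Nirenberg argument. Let $a\le k\le b$. By \eqref{factor}, $\cP^k(\rho_0e^{\zeta(S_k-S_a)})$ is the product of $\E e^{\zeta(S_k-S_a)}$ and a uniformly bounded holomorphic $\cV$-valued function. Differentiating twice at $0$ gives $\|\cP^k(\rho_0(S_k-S_a)^2)\|_\cV\le C$. Hence, for some constant $C_1$,
\[
\E\big((S_k-S_a)^2\,\big|\,\cB_k\big)=\frac{\cP^k(\rho_0(S_k-S_a)^2)}{\rho_k}\circ\cT^k\le C_1^2 .
\]
Consider the martingale $Y_k=\E(S_b-S_a|\cB_k)$, with $k$ running from $b$ down to $a$. Since $S_b-S_k$ is $\cB_k$-measurable,
\[
|Y_k-(S_b-S_k)|\le C_1,\qquad\E\big((Y_a-Y_k)^2\,\big|\,\cB_k\big)\le C_1^2 .
\]
The first bound shows that the increments of $Y$ are bounded by a constant $C_2$. By the second bound and Doob's inequality, after any stopping time the conditional probability that $Y$ moves by more than $2C_1$ is at most $1/4$. Iterating gives $\P(\max_k|Y_k-Y_b|>l(2C_1+C_2))\le4^{-l}$ for all integers $l\ge1$. The claim follows.
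\end{proof}

This is the only place where (MIN) or (LIN) is used.

\begin{cor}\label{mom}
There are $r_1\in(0,r_0/4)$ and $C_0>0$ such that the following hold.

{\rm(a)} If $V_{a,b}\ge1$ and $|\zeta|\le r_1$, then $|\Lambda_{a,b}'(\zeta)-V_{a,b}\zeta|\le C_0V_{a,b}|\zeta|^2$.

{\rm(b)} If $1\le\tau\le V_{a,b}$, then $\P(|S_b-S_a|>\frac1{20}\sqrt{\tau V_{a,b}})\le Ce^{-c\tau}$.

{\rm(c)} For each $A\ge1$ there is $C_A$ such that, if $\tau\ge1$ and $V_{a,b}\le A\tau$, then
\[
\P\Big(\max_{a\le k\le b}|S_k-S_a|>C_A\tau\Big)\le e^{-\tau}.
\]
The same bound holds with $B(\Sigma_k^2)$ in place of $S_k$.
\end{cor}

\begin{proof}
Let $r_1$ be small and $|\zeta|\le2r_1$. On a short interval, Proposition~\ref{short} gives $|\E e^{\zeta(S_b-S_a)}-1|\le1/2$. Thus $|\Lambda_{a,b}(\zeta)|\le C$, by Proposition~\ref{grad} with $d=1$. By additivity, $|\Lambda_{a,b}(\zeta)|\le C(1+|V_{a,b}|)$ on every interval. Taylor's formula and Cauchy's estimates now give (a). Together with Proposition~\ref{grad}, they also give
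\[
\log\E e^{\theta(S_b-S_a)}\le C+C|V_{a,b}|\theta^2,\qquad\theta\in[-r_1,r_1].
\]
Markov's inequality, with $\pm\theta$ a small multiple of $\sqrt{\tau/V_{a,b}}$, yields (b).

For (c), note that $|V_{a,k}|\le A\tau+C$ for $a\le k\le b$, and split $[a,b]$ into at most $A\tau+C$ short intervals. Use the last display with $\theta=\pm r_1$ at their endpoints, Proposition~\ref{short} inside them, and a union bound. For Brownian motion, use the reflection principle.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{kmt}}

{\bf Step 1. A saddle point estimate in arbitrary dimension.}

The next lemma concerns averages against a complex weight. The constant in (a) is exactly $1$, so we can integrate out any number of variables without loss. To obtain this constant we use the mechanism behind Bohr's inequality for power series \cite{B14}: a holomorphic function that nearly attains its maximum modulus at the centre of a disc is nearly constant on a smaller disc.

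\begin{lem}\label{saddle}
There are absolute constants $\delta\in(0,1/32]$, $K_0$ and $C$ with the following property. Let $d\ge1$, $R>0$ and $V_1,\dots,V_d\ge K_0R^{-2}$. Let $H$ be holomorphic near $\mathbb D=\{z\in\mathbb C^d:|z|\le R\}$, and suppose that
\begin{equation}\label{dom}
|\partial_jH(z)-V_jz_j|\le\delta RV_j\qquad(z\in\mathbb D,\ 1\le j\le d).
\end{equation}
Then $I=\int_{[-R/2,R/2]^d}e^{H(it)}\rmd t\neq0$. For $F$ holomorphic near $\mathbb D$ with values in a Banach space, put
\[
\av F=I^{-1}\int_{[-R/2,R/2]^d}F(it)e^{H(it)}\rmd t.
\]
The following estimates hold.

{\rm(a)} $\|\av F\|\le\sup_{\mathbb D}\|F\|$.

{\rm(b)} $|\av{\partial_jH}|\le C/R$.

{\rm(c)} Let $G$ be a scalar function holomorphic near $\{|\zeta|\le R\}$. Put $G^*(r)=\max_{|\zeta|\le\min(r,R)}|G(\zeta)|$ and $\omega_j=\sup\{|\partial_jH(z)|:z\in\mathbb D,\ z_j=0\}$. Then
\[
\|\av{F(z)G(z_j)}\|\le C\sup_{\mathbb D}\|F\|\int_0^\infty e^{-s^2/16}\,G^*\Big(\frac{2\omega_j}{V_j}+\frac s{\sqrt{V_j}}\Big)\rmd s .
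\]
\end{lem}

\begin{proof}
By scaling we may take $R=1$. By the Hahn--Banach theorem we may take $F$ scalar with $\sup_{\mathbb D}|F|\le1$.

1. Let $d=1$ and $V=V_1$. By Rouch\'e's theorem $H'$ has a zero $z_*$ in $\mathbb D$, and $|z_*|\le\delta$ by \eqref{dom}. Cauchy's estimate gives $|H''-V|\le2\delta V$ on $|z|\le1/2$. Consequently $|z_*|\le2|H'(0)|/V$.

Move the contour $[-i/2,i/2]$ to the two segments
\[
z_\pm(s)=z_*+s(\pm i/2-z_*),\qquad0\le s\le1.
\]
On them $|z_\pm(s)|\le\min(1/2,|z_*|+s)$, and Taylor's formula gives
\[
H(z_\pm(s))-H(z_*)=-\tfrac18Vs^2(1+O(\delta)).
\]
For small $\delta$, the exponential of this quantity has modulus at most $e^{-Vs^2/16}$. It differs from $e^{-Vs^2/8}$ by at most $C\delta Vs^2e^{-Vs^2/16}$. Therefore
\[
I=e^{H(z_*)}\sqrt{2\pi/V}\,\big(1+O(\delta)+O(e^{-V/16})\big).
\]
For small $\delta$ and large $K_0$, we conclude that $|I|\ge|e^{H(z_*)}|V^{-1/2}$. So every holomorphic $g$ satisfies
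\begin{equation}\label{contour}
|\av g|\le C\sqrt V\int_0^1e^{-Vs^2/16}\max_\pm|g(z_\pm(s))|\rmd s .
\end{equation}
Taking $g=FG$ proves (c). Part (b) follows from
\[
|\av{H'}|=|I|^{-1}|e^{H(i/2)}-e^{H(-i/2)}|\le2\sqrt Ve^{-V/16}.
\]
For (a), the Schwarz--Pick lemma gives
\[
|F(z)-F(0)|\le|z|\,|1-\overline{F(0)}F(z)|\le|z|\big(1-|F(0)|^2+|F(z)-F(0)|\big).
\]
Hence $|F(z)-F(0)|\le4|z|(1-|F(0)|)$ for $|z|\le1/2$. Since $\av1=1$, applying \eqref{contour} to $F-F(0)$ yields
\[
|\av F|\le|F(0)|+C(\delta+V^{-1/2})(1-|F(0)|).
\]
This is at most $1$ once $\delta$ is small and $K_0$ is large. We now fix these two constants.

2. Let $d\ge2$. Choose an index $l$, and write $z'$ for the other $d-1$ coordinates. For fixed $z'$, part 1 applies in the variable $z_l$. Denote the resulting average by $\av\cdot_{z'}$. The integral of $e^H$ over $z_l=it$, $|t|\le1/2$, is holomorphic in $z'$ and has no zero on the closed polydisc. It therefore equals $e^{H_1(z')}$, with $H_1$ holomorphic on a slightly larger polydisc. For $j\ne l$, differentiation under the integral gives
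\[
\partial_jH_1(z')-V_jz_j=\av{\partial_jH-V_jz_j}_{z'} .
\]
By (a) in one variable, $H_1$ satisfies \eqref{dom} with the same $\delta$, and its numbers $\omega_j$ are no larger than those of $H$. Likewise $F_1(z')=\av F_{z'}$ is holomorphic and bounded by $1$. By Fubini's theorem, the quantities $I$, $\av F$, $\av{FG(z_j)}$ and $\av{\partial_jH}$ do not change when $(H,F)$ is replaced by $(H_1,F_1)$. Repeating this until only $z_j$ remains reduces the lemma to part 1.
\end{proof}

{\bf Step 2. The joint density of the smoothed block sums.}

Fix $R\in(0,r_1)$ with $C_0R\le\delta/2$. We will choose two large constants, first $D$ and then $K$. For a grid $k_0<\dots<k_d$ write $V_j=V_{k_{j-1},k_j}$. Given $\tau\ge1$, we call the grid \emph{admissible at scale $V$} if
\begin{equation}\label{adm}
V\le V_j\le3V\quad(1\le j\le d),\qquad V\ge D\tau,\qquad\tau\ge K\log(2+dV).
\end{equation}
Increasing $D$ or $K$ only shrinks the class of admissible grids, so it preserves all estimates already proved, with the same constants. The last condition in \eqref{adm} allows us to absorb fixed powers of $dV$ into a factor $e^{-c\tau}$.

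Let $(\eta_k)_{k\ge0}$ be independent $N(0,\tau)$ variables, independent of the dynamics. Define $U=(U_1,\dots,U_d)$ by
\[
U_j=\xi_j+\eta_{k_j}-\eta_{k_{j-1}}.
\]
The noise is attached to the grid points, so it does not accumulate in the partial sums of $U$. Let $Q=[-\sqrt{\tau V},\sqrt{\tau V}]^d$. For an admissible grid and large $K$, Corollary~\ref{mom}(b) and the Gaussian tail bound give
\begin{equation}\label{box}
\P\big(|U|>\tfrac14\sqrt{\tau V}\big)\le e^{-c\tau}.
\end{equation}
We also put $\eps(V)=1+\tau^{3/2}V^{-1/2}$.

\begin{prop}\label{dens}
Let $D$ and $K$ be large. For every admissible grid there are a smooth function $q>0$ on $Q$ and a continuous family $(h_u)_{u\in Q}$ in $\cV$, with $m(h_u)=1$ and $\|h_u\|_\cV\le C$, such that
\begin{equation}\label{score}
|V_j\,\partial_j\log q(u)+u_j|\le C\big(\eps(V)+u_j^2/V\big)\qquad(u\in Q,\ 1\le j\le d).
\end{equation}
Moreover, every measurable $\phi$ on $\R^d\times M$ with $|\phi|\le1$ satisfies
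\begin{equation}\label{tv}
\Big|\E\phi(U,\cT^{k_d})-\int_Q q(u)\,m\big(\phi(u,\cdot)h_u\big)\rmd u\Big|\le e^{-c\tau}.
\end{equation}
\end{prop}

\begin{proof}
1. We first define $q$ and $h_u$. With the convention $z_0=z_{d+1}=0$, put
\[
H_u(z)=\log\E e^{z\cdot(U-u)}=\Psi(z)+\frac\tau2\sum_{j=0}^d(z_j-z_{j+1})^2-z\cdot u .
\]
By Proposition~\ref{grad} and Corollary~\ref{mom}(a), for $|z|\le R$ we have
\begin{equation}\label{dH}
\partial_jH_u(z)=V_jz_j-u_j+a_j(z_j)+b_j(z)+\tau(2z_j-z_{j-1}-z_{j+1}),
\end{equation}
where $a_j,b_j$ are holomorphic, $|a_j(\zeta)|\le C_0V_j|\zeta|^2$ and $|b_j|\le C$. For $u\in Q$ it follows that
\[
|\partial_jH_u-V_jz_j|\le\sqrt{\tau V}+\delta RV_j/2+C+4\tau R.
\]
So Lemma~\ref{saddle} applies when $D$ is large, and $\omega_j\le|u_j|+C\tau$. Write $\av\cdot_u$ for the corresponding average, and set
\[
q(u)=(2\pi)^{-d}\int_{[-R/2,R/2]^d}e^{H_u(it)}\rmd t,\qquad h_u=\av{f_{k_d}(\hat z)}_u .
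\]
The assertions on $h_u$ follow from \eqref{factor} and Lemma~\ref{saddle}(a). The function $q$ is real, by the symmetry $t\mapsto-t$. It has no zero on $Q$, so its sign is constant.

2. We prove \eqref{score}, with $\partial_j\log q$ read as $\partial_jq/q=-\av{z_j}_u$. Lemma~\ref{saddle}(c) with $F=1$ gives, for all $j$,
\[
|\av{z_j}_u|\le C\sqrt{\tau/V},\qquad|\av{a_j(z_j)}_u|\le C\Big(1+\frac{u_j^2+\tau^2}V\Big).
\]
Parts (a) and (b) give $|\av{b_j}_u|+|\av{\partial_jH_u}_u|\le C$. Now average \eqref{dH}. Its last term contributes at most $C\tau\sqrt{\tau/V}$. Since $\tau^2/V\le\eps(V)$, we obtain \eqref{score}.

3. We turn to \eqref{tv}, at first for $\phi$ vanishing outside $Q\times M$. Given the point of $M$, the vector $U$ is a nondegenerate Gaussian vector. Fourier inversion therefore gives
\begin{equation}\label{inv}
\E\phi(U,\cT^{k_d})=(2\pi)^{-d}\int_Q\int_{\R^d}\E\big[e^{it\cdot(U-u)}\phi(u,\cT^{k_d})\big]\rmd t\rmd u .
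\end{equation}
By \eqref{factor}, the cube $|t|\le R/2$ contributes exactly the integral in \eqref{tv}. Its complement is the disjoint union of the sets
\[
\Omega_j=\{t:|t_l|\le R/2\text{ for }l<j,\ |t_j|>R/2\},\qquad1\le j\le d.
\]
Let $J_j$ be the contribution of $\Omega_j$ to \eqref{inv}. We mark with a superscript $(l)$ the objects attached to the grid $k_0<\dots<k_l$, which is also admissible. Write $u'=(u_1,\dots,u_{j-1})$, $t'=(t_1,\dots,t_{j-1})$ and $u''=(u_{j+1},\dots,u_d)$.

On $\Omega_j$ the variables $t_{j+1},\dots,t_d$ are unrestricted. Integrating them, with the factor $(2\pi)^{j-d}$, produces the Gaussian conditional density $\varpi(u'')$ of $(U_{j+1},\dots,U_d)$ given the point of $M$ and $\eta_{k_0},\dots,\eta_{k_j}$. This density depends on the conditioning only through $\cT^{k_j}$ and $\eta_{k_j}$. For $j=d$ we set $\varpi=1$. Averaging over $\eta_{k_j}$ alone, we can write
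\[
\E_{\eta_{k_j}}\big[e^{it_j(\xi_j+\eta_{k_j}-u_j)}\varpi(u'')\big]\,\phi(u,\cT^{k_d})=g_{t_j,u}\circ\cT^{k_{j-1}} .
\]
Here $|g_{t_j,u}(x)|\le\bar\varpi(u'',x)$, where $\bar\varpi$ is the average of $\varpi$ and $\int\bar\varpi(u'',x)\rmd u''=1$ for every $x$.

Suppose $j\ge2$. The expectation over $\eta_{k_0},\dots,\eta_{k_{j-1}}$ gives the factor $\exp(-\frac\tau2\sum_{l=0}^{j-1}(t_l-t_{l+1})^2)$, where $t_0=0$. By \eqref{factor}, the whole expectation that remains equals
\[
e^{H^{(j-1)}_{u'}(it')}\,e^{\tau t_{j-1}t_j-\tau t_j^2/2}\;m\big(f_{k_{j-1}}(\widehat{it'})\,g_{t_j,u}\big).
\]
Integrating over $t'$, we obtain
\[
J_j=\frac1{2\pi}\int_Qq^{(j-1)}(u')\int_{|t_j|>R/2}e^{-\tau t_j^2/2}\,m\big(F_{t_j,u'}\,g_{t_j,u}\big)\rmd t_j\rmd u,
\]
where $F_{t_j,u'}=\av{f_{k_{j-1}}(\hat z)e^{-i\tau t_jz_{j-1}}}^{(j-1)}_{u'}$. Apply Lemma~\ref{saddle}(c), using $\omega_{j-1}\le\delta RV_{j-1}$. For $|t_j|>R/2$ and $D\ge32$, it gives
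\[
\|F_{t_j,u'}\|_\cV\le C\exp\big(2\delta R\tau|t_j|+4\tau^2t_j^2/V\big)\le Ce^{\tau t_j^2/4}.
\]
Bound $|g_{t_j,u}|$ by $\bar\varpi$, and integrate in the order $u''$, $x$, $t_j$, $u_j$, $u'$. The result is
\begin{equation}\label{Jj}
|J_j|\le C\sqrt{\tau V}\,e^{-\tau R^2/16}\int_{Q^{(j-1)}}|q^{(j-1)}(u')|\rmd u' .
\end{equation}
For $j=1$ the same bound holds with the last integral replaced by $1$, since $F_{t_j,u'}$ is then replaced by $\rho_{k_0}$.

Let $e_l$ be the supremum of the left side of \eqref{tv} for the grid $k_0<\dots<k_l$, over all $\phi$ with $|\phi|\le1$ that vanish outside $Q^{(l)}\times M$. Put $e_0=0$. Testing with the sign of $q^{(l)}$ shows that $\int_{Q^{(l)}}|q^{(l)}|\le1+e_l$. So \eqref{Jj}, applied to each of these grids, yields
\[
e_l\le CVe^{-\tau R^2/16}\sum_{j<l}(1+e_j),\qquad1\le l\le d.
\]
For large $K$, induction gives $e_l\le2CdVe^{-\tau R^2/16}\le e^{-\tau R^2/32}$. Together with \eqref{box}, this proves \eqref{tv}. Finally, taking $\phi=1$ shows that the sign of $q$ is positive.
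\end{proof}

{\bf Step 3. Conditional quantile coupling.}

\begin{lem}\label{quant}
Let $g$ be a positive $C^1$ probability density on $J=[x_-,x_+]$, with distribution function $G$. Let $\alpha,\kappa\ge0$, and suppose that on $J$
\[
|(\log g)'(x)+x|\le\alpha+\kappa x^2,\qquad8\kappa|x|\le1.
\]
Put $\psi(x)=2\alpha+16\kappa+2\kappa x^2$. Then, for $x\in J$,
\[
\Phi(x-\psi(x))-\Phi(x_-)\le G(x)\le\Phi(x+\psi(x))+\Phi(-x_+).
\]
\end{lem}

\begin{proof}
Let $\chi(x)=x-\psi(x)$ and $g_1=(\Phi\circ\chi)'$. On $J$ we have $\chi'=1-4\kappa x\ge1/2$, so
\[
\Big(\log\frac g{g_1}\Big)'=(\log g)'+x-4\kappa x^2-\psi\chi'+\frac{4\kappa}{\chi'}\le\alpha+\kappa x^2-\frac\psi2+8\kappa=0.
\]
Thus $g/g_1$ is nonincreasing, which implies $G(x)\ge\int_{x_-}^xg_1/\int_Jg_1$. Since $\int_Jg_1\le1$ and $\chi(x_-)\le x_-$, the lower bound follows. The upper bound follows by the reflection $x\mapsto-x$.
\end{proof}

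Consider an admissible grid and an index $1\le j<d$. Let $\mathcal G$ be the $\sigma$-algebra generated by $U_j+U_{j+1}$ and the $U_l$ with $l\ne j,j+1$. These are the smoothed block sums of the grid with $k_j$ removed. Put
\[
Y=U_j-\frac{V_j}{V_j+V_{j+1}}(U_j+U_{j+1}),\qquad\sigma^2=\frac{V_jV_{j+1}}{V_j+V_{j+1}} .
\]
We also allow $j=d=1$. In that case $\mathcal G$ is trivial, $Y=U_1$, $\sigma^2=V_1$ and $U_2=0$.

\begin{lem}\label{step}
Let $D$ and $K$ be large. There is a standard normal variable $Z$, which is a function of $U$ and is independent of $\mathcal G$, such that with probability at least $1-e^{-c\tau}$,
\begin{equation}\label{one}
|Y-\sigma Z|\le C\Big(\eps(V)+\frac{U_j^2+U_{j+1}^2}V\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $F$ be the conditional distribution function of $Y/\sigma$ given $\mathcal G$. It is continuous, because $U$ has a density $q_*$. Hence $Z=\Phi^{-1}(F(Y/\sigma))$ is standard normal and independent of $\mathcal G$.

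Suppose $d\ge2$, so that $V/2\le\sigma^2\le3V/2$. Fixing the conditioning variables confines $u$ to a line. Let $w=u_j+u_{j+1}$ on this line, and parametrize the line by the value $x$ of $Y/\sigma$. The line meets $Q$ in an interval $J$. On the event $|U|\le\frac14\sqrt{\tau V}$, we have $Y/\sigma\in J$ and
\[
[-\sqrt\tau/3,\sqrt\tau/3]\subset J\subset[-3\sqrt\tau,3\sqrt\tau].
\]
Let $g$ be the restriction of $q$ to $J$, normalized to a probability density, and let $G$ be its distribution function. We have $(\log g)'=\sigma(\partial_j-\partial_{j+1})\log q$ and $\sigma(u_j/V_j-u_{j+1}/V_{j+1})=x$. So \eqref{score} gives the first hypothesis of Lemma~\ref{quant}, with
\[
\alpha=CV^{-1/2}\big(\eps(V)+w^2/V\big),\qquad\kappa=CV^{-1/2}.
\]
The second hypothesis holds if $D$ is large. For $d=1$ the same inclusions and bounds hold, with $w=0$.

Next we compare $F$ with $G$. By \eqref{tv}, $\|q_*-1_Qq\|_{L^1}\le e^{-c\tau}$. For nonnegative functions $g_1,g_2$ with positive integrals $I_1,I_2$, one has $I_1\|g_1/I_1-g_2/I_2\|_{L^1}\le2\|g_1-g_2\|_{L^1}$. Apply this on each line on which $J$ has positive length, and integrate over these lines. It shows that $\sup|F-G|$ has expectation at most $2e^{-c\tau}$ on the event where $G$ is defined.

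Now combine Markov's inequality, \eqref{box} and Lemma~\ref{quant}. There is a number $\eps'=Ce^{-c\tau}$ such that, with probability at least $1-Ce^{-c\tau}$,
\[
\Phi(x-\psi(x))-\eps'\le\Phi(Z)\le\Phi(x+\psi(x))+\eps',\qquad x=Y/\sigma.
\]
For large $K$, we also have $\Phi'(|Z|+1)\ge\eps'\sqrt V$ with probability at least $1-Ce^{-c\tau}$. On that event, moving $Z$ by $V^{-1/2}$ in either direction changes $\Phi(Z)$ by at least $\eps'$. Hence $|Z-x|\le\psi(x)+V^{-1/2}$. Multiplying by $\sigma$ gives \eqref{one}.
\end{proof}

{\bf Step 4. The dyadic construction.}

\begin{prop}\label{dyadic}
Let $D$ and $K$ be large. Suppose that $a<b$, $V_{a,b}\ge4D\tau$ and $\tau\ge K\log(2+|V_{a,b}|)$. Then there are an admissible grid $a=k_0<\dots<k_d=b$ with $V_j\le9D\tau$, and a measurable map $\Gamma:\R^d\to\R^d$, such that the coordinates $\Gamma_j(U)$ are independent $N(0,V_j)$ variables and
\[
\P\Big(\max_{j\le d}\Big|S_{k_j}-S_a-\sum_{l\le j}\Gamma_l(U)\Big|>C\tau\Big)\le e^{-c\tau}.
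\]
\end{prop}

\begin{proof}
1. Choose $d=2^r$ so that $L=V_{a,b}/d\in[4D\tau,8D\tau)$. Note that $d\le V_{a,b}$ and $r\le C\tau$. For $0<j<d$, let $k_j$ be the first $k\ge a$ with $V_{a,k}\ge jL$. By \eqref{clock}, $V_{a,k_j}=jL+O(1)$, and for large $D$ these points form a grid.

A \emph{dyadic interval of level $\ell$} is an interval $I=[k_{i2^\ell},k_{(i+1)2^\ell})$. Let $V_I$ and $U_I$ be the sums of $V_j$ and $U_j$ over the blocks in $I$. For large $D$,
\[
0.9\cdot2^\ell L\le V_I\le1.1\cdot2^\ell L .
\]
If $\ell\ge1$, we write $I'$ and $I''$ for the left and right dyadic halves of $I$. Then $V_{I'},V_{I''}\le\frac23V_I$.

Start from the grid $\{a,b\}$ and split the dyadic intervals one at a time, by decreasing level and from left to right. Just after an interval of level $\ell$ has been split, all blocks have level $\ell$ or $\ell-1$. The current grid is then admissible at scale $0.4\cdot2^\ell L$. The initial grid is admissible at scale $0.4\cdot2^rL$. We use the same noise $(\eta_k)$ for all these grids.

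Lemma~\ref{step} provides a normal variable $Z_*$ for the initial grid and a normal variable $Z_I$ for each split. Each is a function of the smoothed sums of the current grid and is independent of those of the preceding grid. So these variables are independent. Define
\[
\Gamma_{[a,b)}=\sqrt{V_{a,b}}\,Z_*,\qquad\Gamma_{I'}=\frac{V_{I'}}{V_I}\Gamma_I+\sqrt{\frac{V_{I'}V_{I''}}{V_I}}\,Z_I,\qquad\Gamma_{I''}=\Gamma_I-\Gamma_{I'}.
\]
This is L\'evy's construction of Brownian increments. The variables $\Gamma_1,\dots,\Gamma_d$ of level $0$ are therefore independent with laws $N(0,V_j)$.

2. Put $E_I=U_I-\Gamma_I$, and let $e_I$ be the error $Y-\sigma Z$ at the split of $I$. Then
\begin{equation}\label{rec}
E_{I'}=\frac{V_{I'}}{V_I}E_I+e_I,\qquad E_{I''}=\frac{V_{I''}}{V_I}E_I-e_I .
\end{equation}
View $\sum_{l\le j}(U_l-\Gamma_l)$ as a function of the time $\Sigma_{k_j}^2$. By \eqref{rec}, it is a linear function plus, for each split interval $I$, a tent function of height $e_I$ supported on the time interval of $I$. Hence
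\begin{equation}\label{tent}
\max_j\Big|\sum_{l\le j}(U_l-\Gamma_l)\Big|\le|E_{[a,b)}|+\max\sum_{\ell=1}^r|e_{I_\ell}| ,
\end{equation}
where the last maximum is over the $d$ chains $I_0\subset\dots\subset I_r$ with $I_\ell$ of level $\ell$.

Outside an event of probability $Cde^{-c\tau}$, estimate \eqref{one} holds at every step, and $U_I^2\le\tau V_I$ for all $I$ by \eqref{box}. We work outside this event. Then $|E_{[a,b)}|\le C\tau$ and $|e_I|\le C\tau$. Since the ratios in \eqref{rec} are at most $2/3$, it follows that $|E_I|\le C\tau$ for all $I$. Substituting $U_I=\Gamma_I+E_I$ into \eqref{one}, we find for $I$ of level $\ell$ that
\begin{equation}\label{eI}
|e_I|\le C\Big(1+2^{-\ell/2}\tau+\frac{\Gamma_{I'}^2+\Gamma_{I''}^2}{V_I}\Big).
\end{equation}

Fix a chain. The intervals $I_0,I_1\setminus I_0,\dots,I_r\setminus I_{r-1}$ are disjoint, so their normalized Gaussian increments $\zeta_0,\dots,\zeta_r$ are independent and standard. We have
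\[
\frac{|\Gamma_{I_\ell'}|+|\Gamma_{I_\ell''}|}{\sqrt{V_{I_\ell}}}\le C\sum_{i\le\ell}2^{(i-\ell)/2}|\zeta_i| .
\]
By \eqref{eI} and Young's convolution inequality, $\sum_\ell|e_{I_\ell}|\le C(r+\tau+\sum_i\zeta_i^2)$. Since $\E e^{\zeta_i^2/4}=\sqrt2$, we have $\P(\sum_i\zeta_i^2>4\tau)\le\sqrt{2d}\,e^{-\tau}$. A union bound over the chains shows that \eqref{tent} is at most $C\tau$ with probability at least $1-Cd^{3/2}e^{-c\tau}$.

Finally, $\sum_{l\le j}U_l=S_{k_j}-S_a+\eta_{k_j}-\eta_a$, and $\P(\max_j|\eta_{k_j}|>\tau)\le2(d+1)e^{-\tau/2}$. Taking $K$ large completes the proof.
\end{proof}

The constants $D$ and $K$ are now fixed. Write
\[
\Delta_n=\max_{k\le n}|S_k-B(\Sigma_k^2)|,\qquad s_n=2+\max_{k\le n}\Sigma_k .
\]
By \eqref{clock}, $s_n\le C(2+\Sigma_n)$.

\begin{cor}\label{prok}
For every $n$ and every $\eps\in(0,1)$ there is a coupling such that $\P(\Delta_n>C\log(s_n/\eps))\le\eps$.
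\end{cor}

\begin{proof}
Let $\tau$ be a large constant multiple of $\log(s_n/\eps)$. If $\Sigma_n^2<4D\tau$, any coupling works, by Corollary~\ref{mom}(c). Otherwise apply Proposition~\ref{dyadic} to $[0,n]$, and take a Brownian motion whose increment over $[\Sigma_{k_{j-1}}^2,\Sigma_{k_j}^2]$ is $\Gamma_j(U)$. Corollary~\ref{mom}(c) controls both processes inside each block. Thus $\P(\Delta_n>C\tau)\le e^{-c\tau}+2de^{-\tau}\le\eps$.
\end{proof}

{\bf Step 5. Passage to a single coupling.}

The coupling in Corollary~\ref{prok} depends on $\eps$. We now remove this dependence.

\begin{proof}[Proof of Theorem \ref{kmt}(a)]
Let $\mu$ and $\nu$ be the laws on $\R^n$ of $(S_k)_{1\le k\le n}$ and $(B(\Sigma_k^2))_{1\le k\le n}$. For a closed set $A$, let $A^x$ be its closed $x$-neighbourhood in the maximum norm. The measure $\nu$ is the image of a standard Gaussian measure under a linear map of norm at most $s_n$ from $\ell^2$ to $\ell^\infty$. So Theorem~\ref{iso} gives
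\begin{equation}\label{grow}
\Phi^{-1}(\nu(A^1))\ge\Phi^{-1}(\nu(A))+1/s_n .
\end{equation}
Let $\alpha\in(0,1)$, $\alpha_*=\min(\alpha,1-\alpha)$ and $\eps=\alpha_*/(4s_n)$. By concavity, $\Phi'(\Phi^{-1}(y))\ge\sqrt{2/\pi}\min(y,1-y)$. This is at least $\alpha_*/4$ on $[\alpha-\eps,\alpha]$, and therefore
\[
\Phi^{-1}(\alpha)-\Phi^{-1}(\alpha-\eps)\le1/s_n.
\]
If $\mu(A)\ge\alpha$, then Corollary~\ref{prok} gives $\nu(A^{C\log(s_n/\eps)})\ge\alpha-\eps$. By \eqref{grow}, enlarging this neighbourhood by $1$ restores the lost mass. So there is a constant $C_1$ such that
\begin{equation}\label{hall}
\mu(A)\ge\alpha\quad\Longrightarrow\quad\nu(A^{x(\alpha)})\ge\alpha,\qquad\text{where }x(\alpha)=C_1\log(s_n/\alpha_*).
\end{equation}

Let $f,g$ be bounded continuous functions with $f(x)-g(y)\le e^{|x-y|/(2C_1)}$ for all $x,y\in\R^n$. Let $f^*(\alpha)=\max\{t:\mu(f\ge t)\ge\alpha\}$, and define $g^*$ in the same way from $g$ and $\nu$. Apply \eqref{hall} to $A=\{f\ge f^*(\alpha)\}$. On $A^{x(\alpha)}$ we have $g\ge f^*(\alpha)-\sqrt{s_n/\alpha_*}$. Hence $g^*(\alpha)\ge f^*(\alpha)-\sqrt{s_n/\alpha_*}$, and
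\[
\int f\rmd\mu-\int g\rmd\nu=\int_0^1\big(f^*(\alpha)-g^*(\alpha)\big)\rmd\alpha\le\int_0^1\sqrt{s_n/\alpha_*}\rmd\alpha=\sqrt{8s_n}.
\]
By Theorem~\ref{dual}, some coupling of $\mu$ and $\nu$ satisfies $\E e^{\Delta_n/(2C_1)}\le\sqrt{8s_n}\le(2+\Sigma_n)^C$. Using regular conditional distributions, we extend it to a coupling of the point of $M$ with the whole Brownian path. Jensen's inequality now gives the assertion.
\end{proof}

{\bf Step 6. The Wasserstein bounds.}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{wn} and \eqref{clock},
\begin{equation}\label{interp}
|\Sigma_nW_n(t)-S_{N_n(t)}|\le C,\qquad|\Sigma_{N_n(t)}^2-t\Sigma_n^2|\le C.
\end{equation}

1. Take $B$ from Theorem~\ref{kmt}(a), and put $\widetilde B(t)=B(t\Sigma_n^2)/\Sigma_n$, which is a standard Brownian motion. Let $\omega$ be the largest oscillation of $B$ on the intervals $[l,l+1]$, for integers $0\le l\le s_n^2$. Then $\E e^\omega\le Cs_n^2$. By \eqref{interp}, $\Sigma_n\sup_t|W_n-\widetilde B|\le C+\Delta_n+C\omega$. The Cauchy--Schwarz and Markov inequalities give
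\begin{equation}\label{tail}
\P\Big(\Sigma_n\sup_{t\in[0,1]}|W_n(t)-\widetilde B(t)|>C\log\Sigma_n+x\Big)\le e^{-cx},\qquad x\ge0.
\end{equation}
An exponential variable of mean $1/c$ has $L^p$-norm at most $p/c$. This proves \eqref{upper}.

2. For the lower bound we compare short increments, as in the Erd\H os--R\'enyi law \cite{ER70}. Let $1\le h\le\Sigma_n^2$, $d=\lfloor\Sigma_n^2/h\rfloor$ and $t_j=jh/\Sigma_n^2$. The function $N_n$ is nondecreasing, and $\sum_{k<n}\|\bar v_k\|_\infty\le2Adh$. So for at least $d/2$ indices $j\le d$, the sum of $\|\bar v_k\|_\infty$ over $N_n(t_{j-1})\le k<N_n(t_j)$ is at most $4Ah$. These indices are deterministic. For each of them, \eqref{interp} gives
\[
\Sigma_n|W_n(t_j)-W_n(t_{j-1})|\le A_1h\quad\text{almost surely},\qquad A_1=4A+C.
\]
In any coupling, the variables $\Sigma_n(B(t_j)-B(t_{j-1}))$ are independent with law $N(0,h)$. Each exceeds $(A_1+2)h$ with probability at least $e^{-A_2h}$, where $A_2$ depends only on $A_1$. If this happens for one of the indices above, then $\Sigma_n\sup_t|W_n-B|\ge h$.

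Taking $h=p$ and using a single index gives $\Sigma_n\cW_p(W_n,B)\ge e^{-A_2}p$. This already proves \eqref{lower} when $\Sigma_n$ is bounded in terms of $A$. For larger $\Sigma_n$, take $h=A_2^{-1}\log\Sigma_n$. The probability that none of the indices succeeds is at most $\exp(-\Sigma_n/(4h))\le1/2$. Thus $\Sigma_n\cW_p(W_n,B)\ge h/2$. The two bounds together give \eqref{lower}.
\end{proof}

{\bf Step 7. One Brownian motion for all times.}

\begin{proof}[Proof of Theorem \ref{kmt}(b)]
Let $\tau_i=K2^{i+1}$, and start with $a_{i_0}=0$ for a large $i_0$. Given $a_i$, let $b_i$ be the first $k>a_i$ with $V_{a_i,k}\ge\exp(2^i)$. Then let $a_{i+1}$ be the first $k>b_i$ with $V_{b_i,k}\ge\tau_i$. By \eqref{clock},
\[
V_{a_i,b_i}=\exp(2^i)+O(1),\qquad V_{b_i,a_{i+1}}=\tau_i+O(1),\qquad a_{i+1}-b_i\ge c\tau_i.
\]
Apply Proposition~\ref{dyadic} to $[a_i,b_i]$ with $\tau=\tau_i$, using independent noise for different $i$. This gives vectors $U^i$ and maps $\Gamma^i$.

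The functions $h_u$ of Proposition~\ref{dens} for the $i$th grid satisfy, by (DEC),
\[
\|P_{a_{i+1}}\cdots P_{b_i+1}h_u-\rho_{a_{i+1}}\|_{L^1(m)}\le C\gamma^{a_{i+1}-b_i}\le Ce^{-c\tau_i}.
\]
By \eqref{tv}, the law of $(U^i,\cT^{a_{i+1}})$ is therefore within $Ce^{-c\tau_i}$, in total variation, of the product of its marginals. The sequence $(U^l)_{l>i}$ is a function of $\cT^{a_{i+1}}$ and of independent noise. So the same bound holds for the pair $(U^i,(U^l)_{l>i})$. Iterating, we find that the law of $(U^l)_{l\ge i}$ is within $C\sum_{l\ge i}e^{-c\tau_l}$ of the product of the laws of the $U^l$. This tends to $0$ as $i\to\infty$.

By Theorem~\ref{gold}, there are independent vectors $\widetilde U^i$, with the same laws as the $U^i$, such that almost surely $\widetilde U^i=U^i$ for all large $i$. The Gaussian vectors $\Gamma^i(\widetilde U^i)$ are independent, and the time intervals $[\Sigma_{a_i}^2,\Sigma_{b_i}^2]$ are disjoint. Hence there is one Brownian motion $B$ whose increments over the $i$th grid are $\Gamma^i(\widetilde U^i)$ for every $i$.

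Use Proposition~\ref{dyadic} at the grid points, and Corollary~\ref{mom}(c) inside the blocks and on $[b_i,a_{i+1}]$. The exceptional probabilities are summable in $i$. So almost surely, for all large $i$,
\[
\max_{a_i\le k\le a_{i+1}}\big|S_k-S_{a_i}-B(\Sigma_k^2)+B(\Sigma_{a_i}^2)\big|\le C\tau_i .
\]
For $a_i\le n\le a_{i+1}$, summation gives $S_n-B(\Sigma_n^2)=O(2^i)$. For such $n$ and $i>i_0$, we have $\Sigma_n^2\ge\exp(2^{i-1})-C$. Thus the error is $O(\log\Sigma_n)$.
\end{proof}

\section{Applications}

\subsection{$\beta$-transformations}
Let $T_\beta x=\beta x\bmod1$ on $[0,1]$, with $\beta>1$. Take $\cV=BV$ and $\rho_0=1$. Let $T_k=T_{\beta_k}$, with all $\beta_k$ in a sufficiently small neighbourhood of $\beta$. Then (DEC), (MIN) and a uniform Lasota--Yorke inequality hold by \cite{CR07}. Since $BV$ is an algebra, (BND) holds whenever $\sup_k\|v_k\|_{BV}<\infty$. So \eqref{upper} and Theorem~\ref{kmt} apply to all such observables.

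\begin{thm}\label{beta}
Suppose in addition that $|\beta_k-\beta|\le k^{-\theta}$ with $\theta>1/2$, and that $v_k=v\in BV$ is not cohomologous to a constant for $T_\beta$. Then, for all large $n$ and all $1\le p\le cn$,
\[
c\,\frac{p+\log n}{\sqrt n}\le\cW_p(W_n,B)\le C\,\frac{p+\log n}{\sqrt n},
\]
where $c$ and $C$ depend on the maps and on $v$.
\end{thm}

\begin{proof}
By \cite[Section 7]{HNTV17}, $\Sigma_n^2/n$ has a positive limit. Both parts of Theorem~\ref{main} therefore apply.
\end{proof}

\subsection{Piecewise expanding and covering maps}
The other examples in \cite[Section 5]{LW24} are small perturbations of a fixed map. They comprise piecewise expanding maps with additive noise, in one or several dimensions, and covering maps of the interval. The space $\cV$ is the algebra of bounded variation or quasi-H\"older functions. Properties (DEC) and (MIN) and the Lasota--Yorke inequality are verified in \cite[Section 7]{HNTV17}. Thus \eqref{upper} and Theorem~\ref{kmt} hold for every bounded sequence of observables in $\cV$. Under the convergence and non-coboundary conditions imposed there, the variance is asymptotically linear, and the two-sided estimate of Theorem~\ref{beta} holds as well.

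\subsection{A single map with a spectral gap}
For a single map we need neither a lower bound on the density nor an embedding into $L^\infty$.

\begin{thm}
Let $T_k=T$ preserve $\rho_0\rmd m$, and let $v_k=v$ with $\E v=0$. Assume (DEC) and (BND), and suppose that $\Sigma^2=\lim_n\Sigma_n^2/n$ is positive. Then there is a standard Brownian motion $B$ such that
\[
\sum_{k<n}v\circ T^k=\Sigma B(n)+O(\log n)\quad\text{almost surely.}
\]
Moreover, $\cW_p(W_n,B)$ has the exact order $n^{-1/2}\log n$ for each fixed $p\ge1$.
\end{thm}

\begin{proof}
We have $\E(v\cdot v\circ T^k)=m(v\,\cP^k(v\rho_0))=O(\gamma^k)$. Hence $\Sigma_n^2=n\Sigma^2+O(1)$, and (LIN) holds. Apply Theorems~\ref{main} and \ref{kmt}(b). By the Borel--Cantelli lemma, $B(\Sigma_n^2)-B(n\Sigma^2)=O(\sqrt{\log n})$ almost surely. Brownian scaling finishes the proof.
\end{proof}

This covers H\"older observables of smooth expanding maps and of mixing one-sided subshifts of finite type with Gibbs measures. It also covers bounded Lipschitz observables on mixing expanding Young towers with exponential tails, with $\cV$ the weighted space of \cite{Y98}. For these systems it replaces the error $O((\log n)^2)$ of \cite{CDKM20} by $O(\log n)$.

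\appendix
\section{}

\begin{thm}[Gaussian isoperimetric inequality \cite{Bor75}]\label{iso}
Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. Let $A$ be a closed set and $A_r$ its closed Euclidean $r$-neighbourhood. Then $\Phi^{-1}(\gamma_n(A_r))\ge\Phi^{-1}(\gamma_n(A))+r$.
\end{thm}

\begin{thm}[Kantorovich duality {\cite[Theorem 5.10]{V09}}]\label{dual}
Let $\mu,\nu$ be probability measures on $\R^n$, and let $w\ge0$ be continuous on $\R^n\times\R^n$. The infimum of $\int w\rmd\pi$ over the couplings $\pi$ of $\mu$ and $\nu$ is attained. It equals the supremum of $\int f\rmd\mu-\int g\rmd\nu$ over bounded continuous $f,g$ with $f(x)-g(y)\le w(x,y)$.
\end{thm}

\begin{thm}[Goldstein \cite{Go79}]\label{gold}
Let $(Y_i)$ and $(Y_i')$ be random sequences whose $i$th terms lie in the same Polish space. Suppose that the total variation distance between the laws of $(Y_i)_{i\ge n}$ and $(Y_i')_{i\ge n}$ tends to $0$. Then the sequences can be coupled so that, almost surely, $Y_i=Y_i'$ for all large $i$.
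\end{thm}

\end{document}
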